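# Néron models of jacobians beyond nodal reduction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Orecchia showed that toric additivity decides whether the jacobian of a nodal curve, degenerating along a normal crossing divisor in an excellent regular scheme, has a Néron model. We give a numerical criterion for curves with arbitrary singularities, with no excellence hypothesis. When the total space is regular, the criterion only counts irreducible components of fibres, and in characteristic zero it needs no assumption on the fibres or the discriminant. We also treat all tamely ramified smooth curves of genus at least two over the complement of a normal crossing divisor. Counterexamples mark the limits of the criterion in positive characteristic.

## Introduction

### Additivity

A Néron model of an abelian variety is a smooth, separated model of finite type with the Néron mapping property. It always exists over a Dedekind scheme, but Holmes [Hol19] found that it often does not over a regular base $S$ of higher dimension.

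Consider a nodal curve over $S$, smooth outside a normal crossing divisor. Orecchia [Ore18] calls it *toric-additive* if, at each geometric point, the toric rank of the jacobian is the sum of the generic toric ranks along the branches of the divisor. He proves that this condition is sufficient for the jacobian to have a Néron model, and necessary if $S$ is excellent. Our main purpose is to remove the restriction to nodes.

By a *curve* $\mathcal C/S$ we mean a proper flat morphism whose fibres are geometrically connected of pure dimension one, and whose generic fibre is smooth. Its generic jacobian is denoted by $J$. Let $s$ be a geometric point of $S$, with strict henselization $R_s$. We write:

- $c(s)$ for the number of irreducible components of the closed fibre of $\mathcal C_{R_s}$;
- $c(\zeta)$ for the number of irreducible components of the fibre (not the geometric fibre) over a height one prime $\zeta$ of $R_s$;
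- $\rho(s)\in\mathbb N\cup\{\infty\}$ for the sum of the ranks of the divisor class groups of the henselian local rings of $\mathcal C_{R_s}$ at its closed points, when $\mathcal C$ is normal.

The *defect* at $s$ is
$$\delta(s)=c(s)-1+\rho(s)-\sum_{\zeta}\bigl(c(\zeta)-1\bigr).$$
We call $\mathcal C/S$ *additive* if $\delta(s)=0$ for all $s$. If $\mathcal C$ is regular, this says
$$c(s)-1=\sum_\zeta\bigl(c(\zeta)-1\bigr).$$
If $\mathcal C/S$ is nodal, it is toric additivity (Lemma 2.3).

**Theorem A.** *Let $S$ be a regular scheme and $\mathcal C/S$ a curve. In each of the following cases, $J$ admits a Néron model over $S$ if and only if $\mathcal C/S$ is additive.*

- *a) $\mathcal C$ is regular and $S$ is a $\mathbb Q$-scheme.*
- *b) $\mathcal C$ is regular, has geometrically reduced fibres, and is smooth outside a normal crossing divisor of $S$.*
- *c) $\mathcal C/S$ is nodal.*
- *d) The fibres are geometrically reduced and $\mathcal C$ has rational singularities in codimension two. Moreover, for each $s\in S$, the residue characteristic of $s$ does not divide the order of the component group of $J$ at any codimension one point specializing to $s$.*

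The last condition in d) is empty in characteristic zero. Case c) contains Orecchia's theorem, without normal crossings and without excellence.

A smooth model with the mapping property, not necessarily separated or of finite type, will be called a *Néron space*. The additional hypotheses in b) and d) serve only to ensure separatedness, as the next result shows.

**Theorem B.** *Let $S$ be regular. Assume either that $\mathcal C/S$ has geometrically reduced fibres and $\mathcal C$ has rational singularities in codimension two, or that $\mathcal C$ is regular and $S$ is a $\mathbb Q$-scheme. Then $J$ has a Néron space $\mathcal N$. Its group of components at $s$ has rank $\delta(s)$, and $\mathcal N$ is of finite type if and only if $\mathcal C/S$ is additive.*

Along a normal crossing divisor, and under tame ramification, no model over $S$ is needed. Let $D\subset S$ be such a divisor, and let $X$ be a smooth curve of genus $g\ge2$ over $S\setminus D$. Call $X$ *tame* if, at each generic point of $D$, its jacobian acquires semi-abelian reduction over a tamely ramified extension. This is automatic if those points have characteristic zero.

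Let $t_1,\dots,t_m\in R_s$ define the branches of $D$ at $s$. We will see that a tame $X$ extends to a stable curve over $R_s[t_1^{1/n},\dots,t_m^{1/n}]$ for some $n$ invertible in $R_s$. The group $\Lambda=\mu_n^m$ acts on the dual graph $\Gamma$ of the closed fibre, and on the dual graph $\Gamma_i$ over the generic point of the $i$-th branch.

**Theorem C.** *The jacobian of a tame curve $X$ admits a Néron model over $S$ if and only if, at every geometric point,*
$$h_1(\Gamma/\Lambda)=h_1(\Gamma_1/\Lambda)+\dots+h_1(\Gamma_m/\Lambda).$$
*Here the quotients are topological and $h_1$ is the first Betti number.*

One would like Theorem A to hold for every regular $\mathcal C$ in every characteristic. This is false, for two separate reasons.

- With non-reduced fibres, an additive regular curve that is smooth outside a normal crossing divisor may have no Néron space at all (Example 5.1).
- With reduced fibres but without normal crossings, the Néron space of an additive regular curve may be non-separated (Example 5.2).

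So neither of these two hypotheses can be dropped from b). In positive characteristic, outside the cases of Theorems A and C, we do not give a necessary and sufficient numerical condition for separatedness.

### Relation with earlier criteria

The closest results after [Ore18] concern nodal curves. Poiret [Poi22] constructs their Néron spaces over excellent regular bases (more generally, smooth-factorial ones), with arbitrary discriminant. Over regular bases he characterizes separatedness by *strict alignment*. Relative to his work, case c) adds only the numerical form of the criterion and the removal of excellence.

Holmes, Molcho, Orecchia and Poiret [HMOP23] treat log smooth curves over log regular bases. There finite type and separatedness are equivalent. Example 5.2 shows that this equivalence is lost for non-nodal curves.

Orecchia [Ore19] proves sufficiency of toric additivity for semi-abelian degenerations in characteristic zero. Beyond semi-abelian reduction, Kim [Kim24] constructs Néron spaces for complex Lagrangian fibrations without nowhere reduced fibres, and shows that they may fail to be separated or of finite type.

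### The proof of Theorem A

We compute the rank of the component group by a local form of the Shioda–Tate argument. We construct $\mathcal N$ from translates of a quotient of $\operatorname{Pic}^0_{\mathcal C/S}$. The quotient follows Raynaud's construction as adapted in [Hol19] and [Poi22], and gluing by translations also appears in [Kim24].

The main difficulty is to pass from torsion component groups to finite type. We bound the torsion supported in codimension two by counting zeros of sections of an ample line bundle. The use of the theorem of the square here is in the spirit of [Ray70]. Separatedness in case b) requires a further local argument. Theorem C uses Edixhoven's tame descent [Edi92], which was applied over higher-dimensional bases in [Ore19] and [Poi20].

### Outline

Section 1 fixes the setting. Section 2 interprets the defect. Section 3 constructs Néron spaces and studies their finiteness and separatedness. The three theorems are proved in Section 4, and Section 5 contains the examples.

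## 1. Preliminaries

### 1.1 Curves and Néron spaces

Regular schemes are locally noetherian. Our statements are local on $S$, so we take $S$ noetherian and connected, with function field $K$. We write $K_s$ for the fraction field of the factorial ring $R_s$. Fibres over $s$ are taken over its separably closed residue field $k$.

**Definition 1.1.** A *Néron space* of an abelian variety $A/K$ is a smooth algebraic space $\mathcal N/S$ with $\mathcal N_K=A$, such that $\mathcal N(T)\to A(T_K)$ is bijective for every smooth $S$-scheme $T$. It is a *Néron model* if it is separated and of finite type.

An abelian scheme over a regular base is a Néron model [BLR90, 8.4/6]. Hence this definition agrees with that of [Ore18], which uses a dense open subset in place of the generic point.

Néron spaces are unique. They commute with smooth base change and strict henselization, and they descend along étale covers [Poi22, §2]. For a point $\zeta$ of codimension one, $\mathcal N_{(\zeta)}$ denotes the classical Néron model over $\mathcal O_{S,\zeta}$.

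**Definition 1.2.** A curve $\mathcal C/S$ is *admissible* if it is of one of the following types.

- **(I)** Its fibres are geometrically reduced. For each $\zeta\in S$ of codimension one, the surface $\mathcal C\times_S\operatorname{Spec}\mathcal O_{S,\zeta}$ has a desingularization $\pi$ with $R^1\pi_*\mathcal O=0$.
- **(II)** $\mathcal C$ is regular and $S$ is a $\mathbb Q$-scheme.

These are the two hypotheses of Theorem B. In both cases $\mathcal C$ is normal. Nodal curves are of type (I), as are regular curves with geometrically reduced fibres.

**Lemma 1.3.** *Let $T$ be a noetherian flat $S$-scheme and $Y$ a locally separated algebraic space of finite type over $T$. Let $\Sigma\subset Y$ be the schematic closure of a section $y$ over $T_K$. Suppose that $y$ extends to a section after a flat base change $T'\to T$. Then this section is an open immersion $T'\to\Sigma_{T'}$, and $\Sigma\to T$ is étale at the points of its image.*

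*Proof.* Schematic closure commutes with flat base change. The section is closed in an open subspace of $Y_{T'}$. There it coincides with $\Sigma_{T'}$, because $T'_K$ is schematically dense in $T'$. Being étale at a point descends along flat morphisms. ∎

### 1.2 The relative Picard space

**Definition 1.4.** A *Lie model* of $A$ is a smooth, commutative, locally separated group algebraic space $P/S$ of finite type, with connected fibres and $P_K=A$, such that the canonical map $P_{\mathcal O_{S,\zeta}}\to\mathcal N_{(\zeta)}$ is étale for every $\zeta$ of codimension one.

This notion is stable under smooth base change and strict henselization, by [BLR90, 7.2/2]. The *multidegree* of a line bundle on $\mathcal C_{R_s}$ is the collection of its degrees on the reduced components of the closed fibre.

**Lemma 1.5.** *Let $\mathcal C/S$ be admissible. Then $P=\operatorname{Pic}^0_{\mathcal C/S}$ is a Lie model of $J$, and $P(R_s)$ is the group of line bundles of multidegree zero. In type (I), $P$ is a quasi-projective scheme étale locally on $S$.*

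*Proof.* We first check that $f\colon\mathcal C\to S$ is cohomologically flat. This is standard in type (I).

In type (II) we may assume $S=\operatorname{Spec}R$ with $R$ complete local. The total space stays regular, since its completed local rings along the closed fibre do not change. Represent $Rf_*\mathcal O$ by a minimal complex $d\colon F^0\to F^1$ of finite free modules. The section $1$ is part of a basis, so $F^0=R\oplus F'$ with $d$ injective on $F'$. By duality,
$$R^1f_*\omega_{\mathcal C}\cong R\oplus\operatorname{coker}\bigl((F^1)^\vee\to (F')^\vee\bigr),$$
and the second summand is torsion. But $R^1f_*\omega_{\mathcal C}$ is torsion-free by Kollár's theorem, in the form proved for regular $\mathbb Q$-schemes in [Mur25, Theorem B(ii)] (take $\mathscr L=\mathcal O$). Minimality gives $F'=0$, as required.

Thus $\operatorname{Pic}_{\mathcal C/S}$ is a smooth, locally separated algebraic space, and its identity component is the multidegree zero part [BLR90, 8.3/1, 8.4/2, 9.2/13].

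In type (I), rationality of the singularities implies that $P_{\mathcal O_{S,\zeta}}$ is the identity component of $\mathcal N_{(\zeta)}$ [BLR90, 9.7/1]. Moreover, $P_{R_s}$ is a separated scheme [BLR90, 9.3/7]. As a smooth group scheme with connected fibres over a normal local base, it is quasi-projective [Ray70, V.3.14]. This spreads to an étale neighbourhood of $s$.

In type (II), $\mathcal N_{(\zeta)}$ is the quotient of the total degree zero Picard space by the closure of the origin [BLR90, 9.5/4]. That closure is a flat group with open zero section, by Lemma 1.3, so it is étale. ∎

## 2. Additivity

Throughout this section $S=\operatorname{Spec}R$ is strictly local, with closed point $s$. We write $V$ for the set of components of $\mathcal C_s$.

### 2.1 The defect as a rank

**Lemma 2.1.** *Let $Y/R$ be flat, separated and of finite type, with geometrically reduced fibres of pure dimension one and smooth generic fibre. Let $x$ be a closed point of $Y_s$. Every class in $\operatorname{Cl}(\mathcal O^h_{Y,x})$ comes from a Weil divisor on $Y$ that meets $Y_s$ at most in $x$.*

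*Proof.* A divisorial module over $\mathcal O^h_{Y,x}$ is invertible at the generic points of the closed fibre, where the ring is regular. By prime avoidance, some element generates it at all these points. The divisor $H$ of that element meets the closed fibre at most in $x$. We may assume $H\ne\emptyset$.

Spread $H$ to an étale neighbourhood of $x$ with the same residue field. The resulting scheme is quasi-finite over $R$ at $x$. Its local scheme there is therefore finite over $R$ and henselian, so it equals $H$.

The map $H\to Y$ is finite and unramified, with trivial residue extension at the unique closed point of $H$. It is therefore a closed immersion, and its image is the required divisor. ∎

**Proposition 2.2.** *If $\mathcal C/S$ is admissible, the cokernel of $P(R)\to J(K)$ has rank $\delta(s)$. In particular $\delta(s)\geq0$.*

*Proof.* Below, a quotient by $P(R)$ means the quotient by its image. Let $\mathrm{Vert}$ be the space of vertical $\mathbb Q$-divisors modulo pullbacks from $S$. By flatness, it has dimension $\sum_\zeta(c(\zeta)-1)$. Put $M=(\operatorname{Cl}(\mathcal C)/P(R))_{\mathbb Q}$. It suffices to prove that the following sequences are exact:
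$$0\to\mathbb Q^V\to M\to\bigoplus_x\operatorname{Cl}(\mathcal O^h_{\mathcal C,x})_{\mathbb Q}\to0,\tag{2.1}$$
$$0\to\mathrm{Vert}\to M\to(\operatorname{Pic}(\mathcal C_K)/P(R))_{\mathbb Q}\to0,\tag{2.2}$$
$$0\to(J(K)/P(R))_{\mathbb Q}\to(\operatorname{Pic}(\mathcal C_K)/P(R))_{\mathbb Q}\xrightarrow{\deg}\mathbb Q\to0.\tag{2.3}$$

In (2.1), the last term is zero in type (II). In type (I) only the finitely many non-smooth points of $\mathcal C_s$ contribute, and Lemma 2.1 gives surjectivity. The kernel is $(\operatorname{Pic}(\mathcal C)/P(R))_{\mathbb Q}$, which the multidegree embeds in $\mathbb Q^V$.

To see that this embedding is onto, take $F\in V$ and a closed point $x$ lying only on $F$. Choose a function near $x$ that vanishes at $x$ but not on $F$. The local component of its zero scheme is finite over $R$. It is thus a Cartier divisor on $\mathcal C$ meeting $F$ and no other component.

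In (2.2), only injectivity needs proof. A vertical Cartier divisor of multidegree zero lies in $P(R)$, so it has degree zero on every component of every fibre. Over a height one prime, subtract a rational multiple of the fibre to make it effective with some coefficient zero. If it were still nonzero there, connectedness would give a component that meets its support without lying in it. The degree on that component would be positive, a contradiction.

Finally, $J(K)/\operatorname{Pic}^0(\mathcal C_K)$ embeds in the kernel of $\operatorname{Br}K\to\operatorname{Br}\mathcal C_K$. It is killed by the degree of any divisor on $\mathcal C_K$, which gives (2.3). ∎

In particular, if $\mathcal C$ is regular and $\delta(s)=0$, every line bundle of degree zero on the generic fibre has the multidegree of a vertical $\mathbb Q$-divisor.

### 2.2 Nodal curves

**Lemma 2.3.** *Let $\mathcal C/S$ be nodal, with geometric dual graphs $\Gamma_s$ and $\Gamma_\zeta$. Then*
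$$\delta(s)=\sum_\zeta h_1(\Gamma_\zeta)-h_1(\Gamma_s).$$

*Proof.* At a node $x$, the ring $\mathcal O^h_{\mathcal C,x}$ is the henselization at the origin of $B=R[X,Y]/(XY-\tau)$, for a nonzero non-unit $\tau$. Write $\tau$ as a unit times $\prod t_i^{m_i}$, with distinct primes $t_i$.

Since $B[1/X]=R[X^{\pm1}]$, the group $\operatorname{Cl}(B)$ is generated by the divisors $P_i=(X,t_i)$, with the single relation $\sum m_iP_i=0$. The class of $(Y,t_i)$ is $-P_i$.

The map $\operatorname{Cl}(B)\to\operatorname{Cl}(\mathcal O^h_{\mathcal C,x})$ is surjective by Lemma 2.1. It is also injective. A combination of the $P_i$ defines a fractional ideal that is homogeneous for $\deg X=1=-\deg Y$. If it is principal at the origin, it is generated there by a homogeneous element $rX^j$ with $r\in K^\times$. Every component of $\operatorname{div}(rX^j)$ passes through the origin, so the ideal is principal.

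The node $x$ gives an edge of $\Gamma_\zeta$ exactly when $\zeta$ is one of the $(t_i)$. Writing $C_1$ for oriented rational $1$-chains, we obtain a canonical exact sequence
$$0\to C_1(\Gamma_s)\to\bigoplus_\zeta C_1(\Gamma_\zeta)\to\bigoplus_x\operatorname{Cl}(\mathcal O^h_{\mathcal C,x})_{\mathbb Q}\to0.\tag{2.4}$$
The first map sends an edge $e$ to $(m_ie)_i$.

Each component of $\mathcal C_\zeta$ is geometrically irreducible. Indeed, its closure contains a smooth $k$-point of $\mathcal C_s$. The local ring of $\mathcal C_{R/\zeta}$ at that point embeds in $(R/\zeta)[[z]]$, so it is a domain. A section through that point therefore gives a smooth rational point on our component.

Hence $c(\zeta)$ is the number of vertices of $\Gamma_\zeta$. Taking dimensions in (2.4) proves the formula. ∎

## 3. Néron models

In this section $A/K$ is an abelian variety of dimension $g$ with a Lie model $P$.

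### 3.1 Construction of the Néron space

**Proposition 3.1.** *$A$ has a locally separated Néron space $\mathcal N$. Its identity component $G$ is an étale quotient of $P$, equal to $P$ if $P$ is separated. The étale group space $\Phi=\mathcal N/G$ has stalks*
$$\Phi_s=\operatorname{coker}\bigl(P(R_s)\to A(K_s)\bigr).$$

*Proof.* Let $E$ be the locus where the closure of the origin of $A$ in $P$ is étale over $S$. By Lemma 1.3, for $S'/S$ étale, $E(S')$ is the kernel of $P(S')\to A(S'_K)$. So $E$ is a locally closed étale subgroup. The quotient $G=P/E$ is a Lie model with $G(S')\subset A(S'_K)$.

Let $\mathcal G\subset\mathcal A$ be the étale algebraic spaces representing the sheaves $S'\mapsto G(S')$ and $S'\mapsto A(S'_K)$ on the small étale site. Using the antidiagonal embedding, set
$$\mathcal N=(G\times_S\mathcal A)/\mathcal G.$$
This is a smooth group algebraic space. It contains $G$ as an open subgroup, with quotient $\mathcal A/\mathcal G$. It is locally separated, and it satisfies $\mathcal N_K=A$ and $\mathcal N(R_s)=A(K_s)$. We check the mapping property for a smooth $T/S$.

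*Uniqueness.* Let $b\in\mathcal N(T)$ vanish on $T_K$. Its zero scheme is locally closed and dense in the reduced scheme $T$, hence open. Over $R_s$, each $k$-point of $T_s$ lifts to a section, on which $b$ vanishes because $\mathcal N(R_s)=A(K_s)$. These points are dense and $\mathcal N_s$ is separated, so $b$ vanishes on $T_s$. Thus $b=0$.

*Existence near a section.* Let $a\in A(T_K)$. Suppose first that $T$ has a section $\tau$ with $a(\tau_K)=0$. Work over $R=R_s$, and choose formal coordinates $x$ on $T$ along $\tau$ and $y$ on $G$ along zero. Then $a$ is given formally by series $y_i=F_i(x)\in K[[x]]$.

At a height one prime $\zeta$, the map $a$ extends to $\mathcal N_{(\zeta)}$, whose formal completion along zero is that of $G$. So $F_i\in R_\zeta[[x]]$ for every $\zeta$, and hence $F_i\in R[[x]]$.

Using an affine étale chart of $G$, we obtain a morphism $\operatorname{Spec}R[[x]]\to G$. It agrees with $a$ over $K[[x]]$, hence over the subring $R[[x]]\otimes_RK$. Since $\operatorname{Spec}R[[x]]\to T$ is flat, Lemma 1.3 shows that $a$ extends to $G$ on an étale neighbourhood of $\tau(s)$.

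*Existence in general.* Work over $R_s$ and let $t\in T_s$. Apply the preceding case to $a\circ p_1-a\circ p_2$ on $T\times_ST\to T$, with the diagonal as section. This difference extends étale locally over an open neighbourhood $W$ of the diagonal.

The open set $W$ meets $\{t\}\times T_s$, so it contains $(t,t')$ for some $t'\in T_s(k)$. Lift $t'$ to a section $\tau$. Then $a-a(\tau_K)$ extends étale locally at $t$. So does $a$, because $a(\tau_K)\in\mathcal N(R_s)$. These extensions glue by uniqueness. ∎

### 3.2 Finite type

The space $\mathcal N$ is of finite type exactly when the sheaf $\Phi$ is constructible, with finite stalks. On a noetherian scheme, such sheaves are stable under subsheaves, quotients and extensions. By a theorem of Gabber, they are also stable under direct image along finite type morphisms of noetherian schemes, with no excellence assumption [ILO14, XXI, Théorème 1.1].

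Let $\Psi\subset\Phi$ be the subsheaf of sections supported in codimension at least two. Let $\mathcal H\subset\mathcal N$ be its preimage, an open subgroup.

**Proposition 3.2.** *Suppose that $G$ is étale locally a quasi-projective scheme, and that every $\Phi_s$ is torsion. Then $\mathcal N$ is of finite type and $\mathcal H$ is separated.*

*Proof.* We may assume that $g\ge1$, that $S$ is affine, and that $G$ carries a very ample line bundle $L$.

*Step 1: translations.* Put $R=R_s$. Let $a\in A(K_s)$ represent an element of $\Psi_s$ killed by $n\ge2$. Then $a$ is a section of $G$ over an open $\Omega\subset\operatorname{Spec}R$ whose complement has codimension at least two. The line bundle
$$M_a=L^{n-1}\otimes t_{na}^*L$$
is very ample on $G_R$.

By the theorem of the square, $M_a$ is isomorphic to $t_a^*L^n$ on the generic fibre. The two are then isomorphic on $G_\Omega$, because $G$ has integral fibres and $R$ is factorial. Since $G_R$ is normal, translation gives an isomorphism
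$$t_a^*\colon H^0(G_R,L^n)\xrightarrow{\sim}H^0(G_R,M_a).\tag{3.1}$$

*Step 2: a uniform bound on $\Psi_s$.* Let $\Theta\subset\Psi_s$ be a finite subgroup killed by $n\geq2$, and let $a$ represent one of its elements. Take $g$ general forms of degree $n-1$ in the projective embedding of $G_s$ by $L$. Multiply each by a section of $t_{na}^*L$ that is not identically zero on $G_s$. By Bertini and Bézout, the resulting sections of $M_a$ have at least $(n-1)^g$ simple common zeros on $G_s$.

Having at least this many simple zeros is an open condition on a $g$-tuple of sections. As $k$ is infinite, (3.1) gives a single tuple $\sigma\in H^0(G_R,L^n)^g$ such that $t_a^*\sigma$ has this property for a representative $a$ of each element of $\Theta$.

By Hensel's lemma, $\sigma$ has at least $(n-1)^g$ isolated zeros in each of the disjoint cosets $a+G(R)\subset A(K_s)$. By Bézout, it has at most $n^g(L_K^g)$ isolated zeros on $A_{K_s}$. Therefore
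$$|\Theta|\le 2^g(L_K^g).$$
Since $\Psi_s$ is torsion, it satisfies the same bound. Fix $n\geq2$ killing $\Psi$.

*Step 3: $\mathcal H$ is quasi-projective.* The module $H^0(G,L^n)$ is finite over $\mathcal O(S)$, as it embeds in the module of jets of sufficiently high order along zero. A set of generators defines an immersion $G\to\mathbb P^r_S$. Let $Y$ be the closure of its image.

By (3.1), the same sections define an open immersion of each translate $a+G_{R_s}\subset\mathcal H_{R_s}$ into $Y_{R_s}$. These maps spread to étale neighbourhoods and agree generically. They glue to an étale morphism $\mathcal H\to Y$.

Suppose the images of two translates meet over $s$. By Hensel's lemma they contain a common $R_s$-point, so the corresponding cosets in $A(K_s)$ coincide. Hence $\mathcal H\to Y$ is universally injective, and so it is an open immersion. Thus $\mathcal H$ is separated and $\Psi$ is constructible.

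*Step 4: codimension one.* The group $G$ is an abelian scheme over a dense open subset, where $\Phi=0$. The finitely many remaining points of codimension one have finite component groups. Together with Step 2, this shows that some integer $m\geq 1$ kills $\Phi$.

Let $\zeta$ be one of these points. The homomorphism $[m]\colon\mathcal N_{(\zeta)}\to G_{\mathcal O_{S,\zeta}}$ is affine. Indeed, a separated homomorphism of flat group schemes of finite type over a discrete valuation ring is affine if its generic fibre is [Ana73, II, 2.3.2].

Spread it to an affine morphism $N_1\to G_W$ over an open neighbourhood $W$ of $\zeta$, with $N_1$ smooth and of finite type. Shrink $W$ so that $N_1$ is an abelian scheme away from the closure of $\zeta$.

Let $s$ lie over $W$ and let $a\in A(K_s)$. The fibre of $N_1$ over $ma\in G(R_s)$ is an affine $R_s$-scheme. Its generic section $a$ extends over every height one prime, hence over $R_s$. Therefore the composite $N_1\to\mathcal N_W\to\Phi_W$ is surjective, and $\Phi_W$ is constructible.

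*Step 5: conclusion.* We have shown that $\Phi$ is constructible on an open $j\colon\Omega\to S$ whose complement has codimension at least two. By the definition of $\Psi$, the map $\Phi/\Psi\to j_*j^*(\Phi/\Psi)$ is injective. Gabber's theorem shows that $\Phi/\Psi$ is constructible. By Step 3, so is $\Phi$. ∎

### 3.3 Separatedness

Suppose that $G_{R_s}$ is a separated scheme. We call $a\in A(K_s)$ *bounded* if its closure in $G_{R_s}$ meets the closed fibre. Leaving aside the trivial case $R_s=K_s$, this means that $a\in G(O)$ for some discrete valuation ring $O$ of $K_s$ dominating $R_s$.

**Lemma 3.3.** *Suppose that $G$ is étale locally a separated scheme.*

- *i) $\mathcal N$ is separated if, for every $s$, all bounded points lie in $G(R_s)$.*
- *ii) Let $a$ be bounded, with $na\in G(R_s)$ for some $n\geq1$. If $n$ is invertible in $R_s$, or if $G_s$ is semi-abelian, then $a\in G(R_s)$.*

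*Proof.* i) In the chart $-a+G_{R_s}$, the closure of the zero section is identified with the closure of $a$ in $G_{R_s}$. These charts cover $\mathcal N_s$. By hypothesis, the closure of the zero section therefore lies in $G$, where that section is closed.

ii) The closure of $a$ lies in $[n]^{-1}(na)$, whose closed fibre is finite. It is thus birational over $R_s$ and quasi-finite at a point over $s$. By Zariski's main theorem, its local ring at that point is $R_s$. ∎

The next statement does not require $G$ to be a scheme.

**Proposition 3.4.** *If $S$ is a $\mathbb Q$-scheme and $\Phi$ is killed by an integer $n\geq1$, then $\mathcal N$ is a Néron model.*

*Proof.* The group $\mathcal N[n]$ is étale over $S$. By the mapping property, it is the direct image of a finite étale group on a dense open subset, so it is constructible. It surjects onto $\Phi$, because $[n]$ is étale and surjective on $G$. Hence $\mathcal N$ is of finite type.

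Take a point in the closure of the zero section. It is the specialization of some $x\in\mathcal N(Z)$ vanishing generically, where $Z$ is a strictly henselian trait dominating $S$.

The group of such $x$ is finite. They all lift to a fixed affine étale cover of $\mathcal N_Z$. The lifts are determined by their generic values, which lie in the finite fibre over the origin.

So $x\in\mathcal N[m](Z)$ for some $m\geq 1$. As $\mathcal N[m]$ is étale, $x$ comes from $\mathcal N[m](R_s)\subset A(K_s)$, where $s$ is the image of the closed point of $Z$. It vanishes generically, so $x=0$. Thus the zero section, which is an immersion, is closed. ∎

## 4. Additivity as a criterion for existence of Néron models

### 4.1 Curves with regular total space

**Lemma 4.1.** *If $\mathcal C/S$ is of type (II) and additive, then $\Phi$ is killed by a positive integer.*

*Proof.* Let $d>0$ be the degree of a divisor on $\mathcal C_K$. For $\zeta\in S$ of codimension one, consider the vertical $\mathbb Q$-divisors over $\mathcal O^{sh}_{S,\zeta}$ that have integral multidegree. Modulo integral divisors and rational multiples of the fibre, they form a finite group, since the fibre spans the kernel of the intersection matrix. This group is trivial when the fibre is smooth. Let $e>0$ kill all these groups.

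For $a\in J(K_s)$, the point $da$ is represented by a line bundle $L$ on the regular scheme $\mathcal C_{R_s}$. By additivity, $L$ has the multidegree of a vertical $\mathbb Q$-divisor $\Delta$. A multiple of their difference lies in $P(R_s)$, so they have the same degrees on the components of every fibre.

Hence $e\Delta$ is an integral vertical divisor $\Delta'$ plus a pullback from the base. The bundle $L^e(-\Delta')$ has multidegree zero, so $de$ kills $\Phi_s$. ∎

**Lemma 4.2.** *In case b) of Theorem A, suppose $\delta(s)=0$. Then every bounded point of $J(K_s)$ lies in $G(R_s)$.*

*Proof.* We work over $R=R_s$. Let $t_1,\dots,t_m$ be regular parameters defining the divisor. If $m=0$ the curve is smooth, so assume $m\ge1$.

Let $V_i$ be the set of components of the reduced divisor $\operatorname{div}(t_i)$ on $\mathcal C$. This divisor is regular at the generic point of each $F\in V$. So $F$ lies on a unique component $\pi_i(F)\in V_i$.

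Let $a$ be bounded, and choose $O$ with $a\in G(O)$, with valuation $\nu$. The surface $\mathcal C_O$ is normal, and its reduced closed fibre has components indexed by $V$. The pullback of $\sum_i\sum_{E\in V_i}q_EE$ to $\mathcal C_O$ has coefficient $\sum_i\nu(t_i)q_{\pi_i(F)}$ along $F$.

By additivity, the multidegrees of these pullbacks span a space of dimension $|V|-1$. The closed fibre is also such a pullback, and it has multidegree zero. So every vertical $\mathbb Q$-divisor on $\mathcal C_O$ is a pullback. Equivalently,
$$\mathbb Q^V=\sum_i\pi_i^*\mathbb Q^{V_i}.\tag{4.1}$$

*At a closed point $x$, at most one of the divisors $\operatorname{div}(t_i)$ has several components.* Let $V^x$ and $V_i^x$ be the sets of components through $x$, and choose $E_i\in V_i^x$ for each $i$.

Near $x$, the set $\mathcal C_s\cap\bigcap E_i$ is cut out by $\dim R$ equations: those of the $E_i$, and the remaining regular parameters of $R$. Since $\dim\mathcal O_{\mathcal C,x}=\dim R+1$, this set contains a member of $V^x$. Thus $V^x\to\prod V_i^x$ is surjective. By (4.1),
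$$\prod_i|V_i^x|\le|V^x|\le1+\sum_i\bigl(|V_i^x|-1\bigr),$$
which proves the assertion.

Now represent $a$ by a line bundle $L$ on $\mathcal C$. This is possible because $\mathcal C$ is regular and has a section. As $a\in G(O)$, some vertical Cartier divisor on $\mathcal C_O$ has the multidegree of $L$. By (4.1), it is the pullback of some $\Delta=\sum q_EE$.

*For each $i$ and $x$, the $q_E$ with $E\in V_i^x$ are congruent modulo $\mathbb Z$.* Suppose not. Near $x$, subtract from $\Delta$ an integral divisor and rational multiples of the $\operatorname{div}(t_j)$. By the previous assertion, we can obtain a nonzero $\Delta'$ supported on $V_i^x$, with coefficients in $[0,1)$, at least one of them zero.

Adjoin to $O$ a suitable root of its uniformizer. Then the pullback of $\Delta'$ is Cartier at a point over $x$. Let $B$ be the normal local ring there, and $h\in B$ an equation for this pullback.

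Let $\alpha\in\mathcal O_{\mathcal C,x}$ be a reduced equation for the support of $\Delta'$. All nonzero coefficients of $\Delta'$ lie strictly between $0$ and $1$. Hence $\alpha=hh'$ with $h'$ a non-unit of $B$, and $h$ and $\alpha$ have the same zero set.

The ring $\mathcal O_{\mathcal C,x}/(\alpha)$ is Cohen–Macaulay of dimension $\dim R$. Its closed fibre over the regular ring $R/(t_i)$ has dimension one, so that fibre is Cohen–Macaulay. It is also generically smooth, hence geometrically reduced.

Let bars denote reduction modulo the uniformizer of $O$. We have shown that $(\bar\alpha)$ is a radical ideal of $\bar B$. Therefore
$$\bar h\in(\bar\alpha)=(\bar h\bar h'),$$
and so $\bar h=0$. But some $E\in V_i^x$ has coefficient zero in $\Delta'$. It contains a member of $V^x$, on which $h$ does not vanish identically. This is a contradiction.

Each $\operatorname{div}(t_i)$ is connected, so all its coefficients in $\Delta$ are congruent modulo $\mathbb Z$. Thus $\Delta$ is an integral vertical divisor plus a pullback from $S$. Twisting $L$ by the negative of this integral divisor gives a bundle of multidegree zero, so $a\in G(R)$. ∎

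### 4.2 Proof of Theorems A and B

*Proof of Theorem B.* Lemma 1.5 and Proposition 3.1 give the Néron space. Proposition 2.2 gives $\operatorname{rk}\Phi_s=\delta(s)$. If $\mathcal N$ is of finite type, every $\Phi_s$ is finite, so $\mathcal C/S$ is additive.

Conversely, additivity means that every $\Phi_s$ is torsion. Finite type then follows from Proposition 3.2 in type (I), and from Lemma 4.1 and Proposition 3.4 in type (II). ∎

*Proof of Theorem A.* In each case the curve is admissible. By Theorem B and the uniqueness of Néron spaces, it remains to show that additivity makes $\mathcal N$ separated.

Case a) follows from Lemma 4.1 and Proposition 3.4. In the other cases we apply Lemma 3.3 i). Its hypothesis holds in case b) by Lemma 4.2. It holds in case c) by Lemma 3.3 ii), since $G$ is semi-abelian.

In case d), let $a\in J(K_s)$ be bounded. By assumption, there is an integer $n$ invertible in $R_s$ such that the class of $na$ lies in $\Psi_s$. The point $na$ is bounded, and $\mathcal H$ is separated by Proposition 3.2. So $na\in G(R_s)$, and Lemma 3.3 ii) gives $a\in G(R_s)$. ∎

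**Corollary 4.3.** *Let $S$ be a regular $\mathbb Q$-scheme. Let $\mathcal C/S$ be a curve with regular total space, whose fibres over points of codimension one are geometrically irreducible. Then $J$ admits a Néron model if and only if all fibres are geometrically irreducible.*

*Proof.* Here $\delta(s)=c(s)-1$. ∎

For example, take the universal complex plane curve of degree $d\geq3$. The non-integral curves form a closed set of codimension at least two, in which the reducible curves are dense. So the largest open set over which the jacobian has a Néron model is the locus of integral curves.

### 4.3 Tame curves

*Proof of Theorem C.* Fix $s$, put $R=R_s$, and choose a prime $\ell\ge3$ invertible in $R$. The cover $J[\ell]$ is tamely ramified along $D$. By Abhyankar's lemma [SGA1, XIII, 5.2–5.3], it becomes trivial over the complement of the boundary in the spectrum of
$$R'=R[t_1^{1/n},\dots,t_m^{1/n}]$$
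for some $n$ invertible in $R$. The ring $R'$ is regular and strictly local. Let $K'$ be its fraction field.

At the generic points of the boundary, $J_{K'}$ has semi-abelian reduction [SGA7, IX, 4.7], so $X_{K'}$ has stable reduction there [DM69, 2.4]. By the extension theorem of de Jong and Oort [dJO97], stable reduction at these points implies that $X$ extends to a stable curve $\mathcal C'/R'$. This extension is unique, so $\Lambda$ acts on it.

Let $G'=\operatorname{Pic}^0_{\mathcal C'/R'}$ and
$$Q=(\operatorname{Res}_{R'/R}G')^\Lambda.$$
This group scheme is quasi-projective. It is smooth because $|\Lambda|$ is invertible [Edi92, 3.4]. Let $G$ be its identity component. All these objects spread to an étale neighbourhood of $s$.

At a point of codimension one, apply the same construction to the classical Néron model of $J_{K'}$. The result is smooth and has the mapping property for $J$, and it contains $G$ as an open subgroup. So $G$ is a Lie model. By Proposition 3.1 and étale descent, $J$ has a Néron space $\mathcal N$ over $S$.

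The group $G(R)$ has finite index in $Q(R)=G'(R')^\Lambda$. Hence
$$\Phi_s\otimes\mathbb Q=\bigl((J(K')/G'(R'))\otimes\mathbb Q\bigr)^\Lambda.$$
The sequences (2.1)–(2.4) for $\mathcal C'$ are $\Lambda$-equivariant. In the Grothendieck group of rational representations of $\Lambda$, they give
$$\bigl[(J(K')/G'(R'))\otimes\mathbb Q\bigr]=\sum_i[H_1(\Gamma_i,\mathbb Q)]-[H_1(\Gamma,\mathbb Q)].$$
Taking invariants, we find
$$\operatorname{rk}\Phi_s=\sum_ih_1(\Gamma_i/\Lambda)-h_1(\Gamma/\Lambda).$$
In particular, the right side does not depend on $n$, and its vanishing is necessary for a Néron model to exist.

Suppose that it vanishes everywhere. Then $\mathcal N$ is of finite type by Proposition 3.2. Let $a\in J(K_s)$ be bounded, say $a\in G(O)$. Then $a\in G'(O\otimes_RR')$, so $a$ is bounded for $G'$. A multiple of $a$ lies in $G'(R')$, and $G'$ is semi-abelian. By Lemma 3.3 ii), $a\in G'(R')^\Lambda=Q(R)$.

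The restriction of this section to $O$ lies in $G$, so $a\in G(R)$. By Lemma 3.3 i), $\mathcal N$ is separated. ∎

## 5. Counterexamples in positive characteristic

In this section $k$ is algebraically closed.

**Example 5.1 (an additive regular curve with no Néron space).** Let $\operatorname{char}k=p\ge3$. Let $\Pi=(\mathbb Z/p)^3$ act on $R'=k[[x_1,x_2,x_3]]$, the $i$-th generator by $x_i\mapsto x_i/(1+x_i)$. The ring of invariants is $R=k[[t_1,t_2,t_3]]$, where $t_i$ is the norm of $x_i$ under the $i$-th factor.

Take a connected étale $\Pi$-cover $X$ of an ordinary curve of genus three. By the Deuring–Shafarevich formula, $X$ is ordinary. Put
$$\mathcal C=(X\times_k\operatorname{Spec}R')/\Pi.$$
This curve is regular, and it is smooth where $t_1t_2t_3\ne0$. All its fibres are geometrically irreducible, so it is additive.

Let $B$ be the jacobian of $X$, and $W=\operatorname{Lie}B=H^1(X,\mathcal O_X)$. As the action is free, $R\Gamma(X,\mathcal O_X)$ is represented by two finite free $k[\Pi]$-modules. This gives an exact sequence
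$$0\to k\to P^0\to P^1\to W\to0.\tag{5.1}$$
Suppose that a Néron space $\mathcal N$ exists. We show that $\operatorname{Lie}\mathcal N=(W\otimes R')^\Pi$, and then that this module is not free.

Both modules are reflexive, so we may compare them at height one primes. The inclusion $\subset$ comes from the mapping property of $B$. Equality is clear where $R'/R$ is étale.

At $(t_i)$, pass to the completed strict henselization $O$ and its cyclic extension $O'$, with group $I=\mathbb Z/p$. Since $B$ is ordinary, its formal group is $M\otimes\widehat{\mathbb G}_m$ for a $\mathbb Z_p[I]$-lattice $M$ with $M\otimes k=W$.

By (5.1), $W$ is the sum of $k$ and a free $k[I]$-module. The indecomposable $\mathbb Z_p[I]$-lattices are $\mathbb Z_p$, $\mathbb Z_p[\mu_p]$ and $\mathbb Z_p[I]$. Their reductions are indecomposable of dimensions $1$, $p-1$ and $p$. So $M$ is a permutation lattice.

It follows that each $w\in(W\otimes O')^I$ is the derivative at $z=0$ of an element of
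$$\bigl(M\otimes(1+zO'[[z]])\bigr)^I\subset B(O'[[z]])^I.$$
This element gives a point of $J$ over $O[[z]][1/t_i]$. By Néron–Popescu desingularization, $O[[z]]$ is a filtered colimit of smooth $O$-algebras, so the point extends to the Néron model over $O$. Thus $w$ lies in its Lie algebra, which proves the equality.

Now extend (5.1) to a resolution $k\to P^\bullet$ by finite free $k[\Pi]$-modules, which are also injective. Then $F^\bullet=(P^\bullet\otimes R')^\Pi$ is a complex of finite free $R$-modules computing $H^*(\Pi,R')$, and
$$(W\otimes R')^\Pi=\ker(F^2\to F^3).$$
If this kernel were free, $\operatorname{coker}(F^2\to F^3)$ would have projective dimension at most two, hence positive depth.

That cokernel contains $H^3(\Pi,R')$. By the Künneth formula, it therefore contains
$$\bigotimes_{i=1}^3H^1(\mathbb Z/p,k[[x_i]]).$$
Each factor has finite length. Each is nonzero, because $k$ is an equivariant direct summand of $k[[x_i]]$. This contradicts positive depth, so $J$ has no Néron space.

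**Example 5.2 (a Néron space of finite type that is not separated).** Let $\operatorname{char}k=2$ and $R=k[[u,v]]$. Consider the plane quartic
$$\mathcal C:\quad x^4+xy^3+uy^2z^2+vz^4+(v^3+u^6)xz^3=0.$$
Its closed fibre consists of four distinct lines through $(0:0:1)$, so all fibres are geometrically reduced. At that point the equation has the linear term $v$. Hence $\mathcal C$ is regular, and so is its restriction to the trait $Z=\{u=0\}$.

Over the generic point of $Z$, the partial derivatives are $y^3+v^3z^3$, $xy^2$ and $v^3xz^2$. They have no common zero on the curve. So that fibre is smooth, and therefore so is the generic fibre of $\mathcal C$.

For $\alpha\in\mathbb F_4^\times$, the equation factors modulo $v+\alpha^2u^2$ as
$$(x^2+\alpha xy+\alpha uz^2)(x^2+\alpha xy+\alpha^2y^2+\alpha uz^2).$$
Thus $\sum(c(\zeta)-1)\ge3=c(s)-1$. Since $\delta(s)\ge0$, equality holds, and these six conics are all the components of reducible fibres in codimension one. Additivity is automatic at points of codimension at most one, because $\mathcal C$ is regular. By Theorem B, $\mathcal N$ is of finite type.

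Each conic has degree $2$ on the two lines it does not contain, and degree $-2$ on the other two. So every vertical divisor on $\mathcal C$ has even multidegree.

On the regular surface $\mathcal C_Z$, however, one of the lines is a Cartier divisor $F$ of multidegree $(-3,1,1,1)$. Lift $\mathcal O(F)$ to a line bundle on $\mathcal C$, using smoothness of the Picard space. Let $a\in\mathcal N(R)$ be the resulting section.

This section vanishes at the generic point of $Z$. By parity, it does not lie in $G(R)$, so it does not vanish at the closed point. Hence $\mathcal N$ is not separated, and $J$ has no Néron model.

**Example 5.3 (toric ranks do not suffice under wild ramification).** Let $\operatorname{char}k=3$, and consider over $k[[u,v]]$ the Weierstrass cubic
$$y^2=x^3+ux+v^2.$$
It is smooth outside the regular divisor $u=0$. Its singular geometric fibres are cuspidal, so all toric ranks vanish.

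The total space has a single singular point, at the origin, where its equation is
$$(y-v)(y+v)=x(x^2+u).$$
The curve is therefore of type (I). The divisors $(y-v,\,x)$ and $(y+v,\,x^2+u)$ meet only at the origin, so neither is $\mathbb Q$-Cartier there. All fibres are irreducible, so $\delta(s)=\rho(s)>0$ at the closed point. By Theorem B, the jacobian has no Néron model.
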